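\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cM}{\mathcal{M}_\vartheta(A)}
\newcommand{\phiL}{\varphi_{\vert\mathscr{L}\vert}}
\newcommand{\git}{/\!\!/\!}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title{A short proof that Mori Dream Spaces are fine quiver moduli}
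\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: Primary 14D22, 16G20; Secondary 14C20}

\begin{document}

\begin{abstract}
Craw and Winn proved that a suitable collection of line bundles on a Mori Dream Space $X$ can be enlarged by two bundles so that $X$ becomes a fine moduli space of stable modules over the endomorphism algebra of the collection. We prove this by two short calculations over a local ring. The proof uses neither Cox rings, toric geometry nor multigraded regularity, and it applies to every collection of basepoint-free line bundles on every projective variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A collection of distinct, basepoint-free line bundles $\sL=(L_0=\sO_X,L_1,\dots,L_r)$ on a projective variety $X$ has a finite-dimensional endomorphism algebra $A=\End(\bigoplus_i L_i)$, and each fibre of $\bigoplus_i L_i$ is an $A$-module of dimension vector $(1,\dots,1)$. These modules are stable for the weight $\vartheta=(-r,1,\dots,1)$, so they define a morphism
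\[
\phiL\colon X\longrightarrow \cM
\]
to the fine moduli space of all such modules. When $\phiL$ is an isomorphism, one recovers both the variety and the collection from the algebra. Craw--Smith~\cite{CS} showed how to achieve this on a toric variety by adding two bundles to a given collection, and the main theorem of Craw--Winn~\cite[Theorems~1.2 and~4.9]{CW} does the same on a Mori Dream Space.

The purpose of this paper is to give a short proof of the latter theorem. The argument yields the following more general statement (see Section~\ref{sec:main}).

\begin{theorem}
\label{thm:1}
Let $(\sO_X,L_1,\dots,L_{r-2})$ be a collection of basepoint-free line bundles on a projective variety $X$, and let $H$ be any very ample line bundle not in the collection. For all $m\gg 0$, the morphism $\phiL\colon X\to\cM$ defined by
\[
\sL=(\sO_X,L_1,\dots,L_{r-2},H,H^m)
\]
is an isomorphism of schemes, and it pulls the tautological line bundles back to the bundles in $\sL$.
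\end{theorem}

On a Mori Dream Space, $A$ is presented by the bound quiver of sections $(Q,J_\sL)$ of~\cite{CW}, and we obtain the theorem of Craw--Winn (see Section~\ref{sec:MDS}).

\begin{theorem}
\label{thm:2}
For every collection $(\sO_X,L_1,\dots,L_{r-2})$ of basepoint-free line bundles on a Mori Dream Space $X$, there are infinitely many pairs $L_{r-1},L_r$ such that, for $\sL=(\sO_X,L_1,\dots,L_r)$, the morphism $\phiL$ is an isomorphism from $X$ to the fine moduli space of $\vartheta$-stable representations of $(Q,J_\sL)$. The tautological line bundles correspond to the bundles in $\sL$.
\end{theorem}

\noindent The statement in \cite[Theorem~4.9]{CW} has two further hypotheses: the given bundles must extend to basepoint-free line bundles on an ambient toric variety, and some product of these extensions must be ample. Neither is needed here.

The only earlier proof known to us is that of~\cite{CW} (see also Winn~\cite{Winn}). It shows that the ideal of the image of $\phiL$ is a saturation of the ideal of relations. To do so it assumes the toric theorem~\cite[Theorem~5.5]{CS}, proves a lemma on spanning trees, and then rewrites each equation in terms of three successive systems of paths with the help of multigraded regularity. We work with modules instead of equations. Given a stable module over a local ring, the action of the sections of $H$ and $H^m$ singles out a point of $X$ (Lemma~\ref{lem:point}). Any map $L_i\to L_j$ can be composed on both sides with maps that are invertible at this point to give a section
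\[
\sO_X\longrightarrow L_i\longrightarrow L_j\longrightarrow H^m,
\]
and cancelling the outer maps shows that the module is the fibre of $\bigoplus_i L_i$ at the point (Lemma~\ref{lem:rigid}). The only general results required are the existence of the moduli space and Serre's theorems on large twists. The equality of ideals then follows as a consequence.

Both steps have antecedents. The first is the known realisation of a projective scheme by thin representations of a Beilinson quiver with relations; see Hille~\cite[Section~2]{Hille}, who notes that three degrees suffice, and compare Reineke~\cite{Reineke}. That construction uses powers of a single bundle, whereas the theorem of Craw--Winn must accommodate the prescribed bundles $L_1,\dots,L_{r-2}$. These are handled by the second step, a rank one case of the familiar principle that a module generated and cogenerated at a set of vertices is determined by its restriction to them. Restriction to subcollections was studied by Craw--Ito--Karmazyn~\cite{CIK}, whose functorial description of $\phiL$ we adopt, and by Gyenge--Szendr\H{o}i~\cite{GS}, who recover a module from subcollections that together contain every vertex. Under the different hypothesis that the collection is tilting, moduli descriptions were given by Bergman--Proudfoot~\cite{BP} and Karmazyn~\cite{Karmazyn}.

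\smallskip

Section~\ref{sec:modules} recalls the moduli space, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:1}. Section~\ref{sec:MDS} translates the result into the language of~\cite{CW}.

\medskip

\noindent\textbf{Conventions.} The ground field $\kk$ is algebraically closed. Varieties are integral and of positive dimension. A \emph{collection} is a finite list of pairwise non-isomorphic line bundles that begins with $L_0=\sO_X$. We identify $\Hom(L_i,L_j)$ with $H^0(L_j\otimes L_i^{-1})$, so composition of maps is multiplication of sections.

\section{Stable modules over the endomorphism algebra}
\label{sec:modules}
This section collects standard definitions; compare \cite[Section~2]{CIK}. Fix a collection $\sL=(L_0,\dots,L_r)$ of effective line bundles on a projective variety $X$, and put $A=\End(\bigoplus_i L_i)$.

\subsection{The moduli space}
\label{sec:moduli}
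A \emph{family} of $A$-modules of dimension vector $(1,\dots,1)$ over a $\kk$-scheme $S$ consists of line bundles $W_0=\sO_S,W_1,\dots,W_r$ and $\kk$-linear maps
\[
w\colon \Hom(L_i,L_j)\longrightarrow\Hom(W_i,W_j)
\]
that preserve identities and composition. A module is \emph{$\vartheta$-stable} if $\vartheta=(-r,1,\dots,1)$ is positive on the dimension vector of every nonzero proper submodule. On such a submodule, $\vartheta$ is negative if the submodule contains $W_0$ and positive otherwise. Hence a family has stable fibres if and only if
\begin{equation}
\label{eqn:stable}
\text{for each $i$, the sections $w(s)$ with $s\in H^0(L_i)$ generate $W_i$.}
\end{equation}
By King~\cite[Sections~4--5]{King}, the functor of isomorphism classes of stable families is represented by a projective scheme $\cM$. The line bundles $\sW_0,\dots,\sW_r$ of the universal family are called \emph{tautological}.

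The bundles $L_i$ themselves form a family over $X$, with $w(f)=f$. By~\eqref{eqn:stable}, this family is stable exactly when every $L_i$ is basepoint-free. In that case it is classified by a morphism $\phiL\colon X\to\cM$, and $\phiL^*\sW_i\cong L_i$ by construction.

\subsection{Points over a local ring}
\label{sec:local}
Let $R$ be a local $\kk$-algebra. Line bundles on $\Spec R$ are trivial, so an $R$-point of $\cM$ is represented by $\kk$-linear maps $w\colon\Hom(L_i,L_j)\to R$ such that
\[
w(\id_{L_i})=1,\qquad w(gf)=w(g)w(f),\qquad w\big(H^0(L_i)\big)\text{ contains a unit}
\]
for all $i$ and all composable $f,g$. Two such systems $w,w'$ represent the same point if and only if there are units $t_0,\dots,t_r\in R$ with
\begin{equation}
\label{eqn:iso}
w(f)=t_j\,w'(f)\,t_i^{-1}\qquad\text{for all } i,j \text{ and all } f\in\Hom(L_i,L_j).
\end{equation}
Suppose that every $L_i$ is basepoint-free, and let $x\in X(R)$. Once a generator of each $x^*L_i$ is chosen, each map $x^*f$ is multiplication by an element $\varepsilon_x(f)\in R$. The system $\varepsilon_x$ represents $\phiL(x)$.

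\section{Projective varieties as fine moduli}
\label{sec:main}
We now prove Theorem~\ref{thm:1}. Throughout this section, $\sL$ is a collection of basepoint-free line bundles in which $L_{r-1}=H$ is very ample and $L_r=H^m$ for some $m\geq 2$. Embed $X$ in $\PP^n$ by a basis $z_0,\dots,z_n$ of $H^0(H)$, and consider the conditions:
\begin{enumerate}
\item[(i)] the multiplication map $\Sym^m H^0(H)\to H^0(H^m)$ is surjective;
\item[(ii)] the forms in its kernel cut out $X$ as a subscheme of $\PP^n$;
\item[(iii)] the bundle $L_r\otimes L_i^{-1}$ is basepoint-free for $0\leq i\leq r$.
\end{enumerate}

\subsection{Every stable module is a fibre}
Let $R$ be a local $\kk$-algebra, and let $w$ represent an $R$-point of $\cM$ as in Section~\ref{sec:local}.

\begin{lemma}
\label{lem:point}
If \emph{(i)} and \emph{(ii)} hold, then there are a point $x\in X(R)$ and generators of the modules $x^*L_i$ such that $w=\varepsilon_x$ on $\Hom(L_0,L_r)$.
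\end{lemma}
\begin{proof}
Regard each $z_k$ as a map $L_0\to L_{r-1}$. By stability some $w(z_k)$ is a unit, say $w(z_0)$. Put $p_k=w(z_k)/w(z_0)$ and $p=(1,p_1,\dots,p_n)$. A monomial $\mu$ of degree $m-1$ is a map $L_{r-1}\to L_r$, so
\[
w(\mu z_k)=w(\mu)w(z_k)=p_k\,w(\mu)w(z_0)=p_k\,w(\mu z_0).
\]
This rule replaces the variables of any monomial of degree $m$ by $z_0$, one at a time. Writing $\lambda=w(z_0^m)$, we obtain by linearity
\[
w(F)=\lambda F(p)\qquad\text{for every form $F$ of degree $m$.}
\]
By (i) and stability some $w(F)$ is a unit, so $\lambda$ is a unit. If $F$ vanishes on $X$ then $w(F)=0$, and hence $F(p)=0$. By (ii), the point $x=[p]\in\PP^n(R)$ therefore lies in $X(R)$. Choose the generator $1$ of $x^*L_0$, the generator $\lambda^{-1}x^*z_0^m$ of $x^*L_r$, and any generators of the other $x^*L_i$. Since $x^*F=F(p)\,x^*z_0^m$, we have $\varepsilon_x(F)=\lambda F(p)=w(F)$. By (i), every map $L_0\to L_r$ is given by such a form $F$.
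\end{proof}

\begin{lemma}
\label{lem:rigid}
If \emph{(iii)} holds and $x\in X(R)$ satisfies $w=\varepsilon_x$ on $\Hom(L_0,L_r)$, then $w$ represents $\phiL(x)$.
\end{lemma}
\begin{proof}
The bundles $L_i$ and $L_r\otimes L_i^{-1}$ are basepoint-free and $R$ is local, so for each $i$ there are maps $u_i\colon L_0\to L_i$ and $v_i\colon L_i\to L_r$ such that $\varepsilon_x(u_i)$ and $\varepsilon_x(v_i)$ are units. For any $f\colon L_i\to L_j$, the hypothesis applied to $v_jfu_i\colon L_0\to L_r$ reads
\begin{equation}
\label{eqn:key}
w(v_j)\,w(f)\,w(u_i)=\varepsilon_x(v_j)\,\varepsilon_x(f)\,\varepsilon_x(u_i).
\end{equation}
The case $f=\id_{L_i}$ shows that $w(u_i)$ and $w(v_i)$ are units, and that
\[
t_i:=\frac{w(u_i)}{\varepsilon_x(u_i)}=\frac{\varepsilon_x(v_i)}{w(v_i)}.
\]
Dividing \eqref{eqn:key} by $w(v_j)w(u_i)$ gives $w(f)=t_j\,\varepsilon_x(f)\,t_i^{-1}$, which is~\eqref{eqn:iso}.
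\end{proof}

\subsection{The isomorphism}
Applying the two lemmas to the local rings of the moduli space gives the following criterion.

\begin{theorem}
\label{thm:criterion}
If \emph{(i)--(iii)} hold, then $\phiL\colon X\to\cM$ is an isomorphism of schemes.
\end{theorem}
\begin{proof}
By~\eqref{eqn:stable}, the sections of $\sW_{r-1}$ given by $z_0,\dots,z_n$ generate it, so they define a morphism $\pi\colon\cM\to\PP^n$. The composite $\pi\circ\phiL$ is the embedding of $X$ in $\PP^n$ and $\pi$ is separated, so $\phiL$ is a closed immersion. Let $R$ be the local ring of $\cM$ at any point. By Lemmas~\ref{lem:point} and~\ref{lem:rigid}, the canonical morphism $\Spec R\to\cM$ factors through $X$. Thus every stalk of the ideal sheaf of $X$ in $\cM$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Serre's theorems, all sufficiently large twists of a coherent sheaf on $\PP^n$ are globally generated and have no higher cohomology \cite[II.5.17, III.5.2]{Hartshorne}. Let $\mathscr{I}$ be the ideal sheaf of $X$ in $\PP^n$ and take $m\gg0$. Then $H^1(\mathscr{I}(m))=0$ gives (i), global generation of $\mathscr{I}(m)$ gives (ii), and global generation of $L_i^{-1}(m)$ for $i<r$ gives (iii), the case $i=r$ being trivial. The powers of $H$ are pairwise non-isomorphic, so $H^m$ is distinct from the other bundles. Theorem~\ref{thm:criterion} now applies, and $\phiL^*\sW_i\cong L_i$ by Section~\ref{sec:moduli}.
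\end{proof}

\begin{remark}
If the given collection already contains a very ample bundle $H$, then it is enough to add the single bundle $H^m$. In general two are needed, since the moduli space of $(\sO_X,L)$ is a projective space.
\end{remark}

\begin{example}
Every Grassmannian is projectively normal and cut out by quadrics in its Pl\"ucker embedding. By Theorem~\ref{thm:criterion}, it is the moduli space of the collection $(\sO,\sO(1),\sO(2))$. The case of $\operatorname{Gr}(2,4)$ is \cite[Example~4.10]{CW}.
\end{example}

\section{Bound quivers on Mori Dream Spaces}
\label{sec:MDS}
It remains to match our notation with that of~\cite{CW}. As in that paper, $\kk$ now has characteristic zero and $X$ is a Mori Dream Space with a fixed $\Cl(X)$-graded presentation $\Cox(X)=\kk[x_1,\dots,x_d]/I_X$.

\subsection{The quiver of sections}
The quiver $Q$ of a collection $\sL$ has vertices $0,\dots,r$. For $i\neq j$, it has one arrow from $i$ to $j$ for each monomial of degree $L_j\otimes L_i^{-1}$ that is not a product of monomials of degrees $L_j\otimes L_k^{-1}$ and $L_k\otimes L_i^{-1}$ with $k\neq i,j$. This monomial is the \emph{label} of the arrow, and labels multiply along paths. The ideal $J_\sL\subset\kk Q$ is generated by the linear combinations of paths with a common head and tail for which the corresponding combination of labels lies in $I_X$. Craw--Winn define their morphism by evaluating the labels at points of $X$.

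\begin{proof}[Proof of Theorem~\ref{thm:2}]
The monomials of degree $L_j\otimes L_i^{-1}$ span $\Hom(L_i,L_j)$, and by induction on total degree each is the label of a path. Sending paths to their labels therefore defines a surjection $\kk Q\to A$, whose kernel is $J_\sL$ by definition. So families of representations of $(Q,J_\sL)$ are families of $A$-modules, and their moduli space is $\cM$. Evaluating the labels gives the family $\bigoplus_iL_i$, so the morphism of~\cite{CW} is $\phiL$. Now apply Theorem~\ref{thm:1}, taking for $H$ any sufficiently high power of an ample bundle.
\end{proof}

\subsection{Equations and relations}
We finish by recovering the other conclusions of~\cite{CW} about $\phiL$. Nothing in this subsection is used above.

Grade the ring $\kk[y_a: a\in Q_1]$ by giving an arrow from $i$ to $j$ the weight $\mathbf{e}_j-\mathbf{e}_i\in\mathbb{Z}^{r+1}$, and let $G\cong(\kk^\times)^r$ be the corresponding torus. Let $B_Q$ be the ideal generated by the monomials $y_{\mathcal T}=\prod_{a\in\mathcal T}y_a$, where $\mathcal T$ is a spanning tree rooted at $0$. The \emph{multigraded linear series} $\vert\sL\vert$ is the quotient of $\mathbb{A}^{Q_1}\setminus\VV(B_Q)$ by the free action of $G$; it is the moduli space for $Q$ with no relations imposed. Reading the relations in $J_\sL$ as commutative polynomials gives an ideal $I_\sL$, and the scheme $U=\VV(I_\sL)\setminus\VV(B_Q)$ is a principal $G$-bundle over $\cM\subseteq\vert\sL\vert$.

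Suppose that every $L_i$ is basepoint-free. A homogeneous polynomial $f$ of weight $\theta$ is a section of $\bigotimes_i\sW_i^{\theta_i}$ on $\vert\sL\vert$, and $\phiL^*f\in\Cox(X)$ is obtained by replacing each $y_a$ by its label. The ideal $I_Q$ of~\cite{CW} is generated by the homogeneous $f$ with $\phiL^*f=0$.

\begin{proposition}
\label{prop:ideals}
The image of $\phiL$ in $\vert\sL\vert$ is the geometric quotient $\VV(I_Q)\git_\vartheta G$ of $\VV(I_Q)\setminus\VV(B_Q)$. If $\phiL\colon X\to\cM$ is an isomorphism, then $I_Q=(I_\sL:B_Q^\infty)$.
\end{proposition}
\begin{proof}
The affine charts $y_{\mathcal T}\neq0$ cover $\vert\sL\vert$, and the functions on such a chart are the fractions $f/y_{\mathcal T}^N$ of weight zero. Since $X$ is reduced, this fraction vanishes on the image if and only if $\phiL^*(y_{\mathcal T}f)=0$, that is, $y_{\mathcal T}f\in I_Q$. The image is closed, so the first claim follows. The saturation $(I_\sL:B_Q^\infty)$ is the homogeneous ideal of polynomials that restrict to zero on the scheme $U$. A homogeneous $f$ does so exactly when the section it defines on $\cM$ is zero. If $\phiL$ is an isomorphism, this means $\phiL^*f=0$.
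\end{proof}

The first claim and the last paragraph of Section~\ref{sec:moduli} together give \cite[Theorem~1.1]{CW}. The second claim is the identity on which the proof of \cite[Theorem~4.9]{CW} rests.

\begin{remark}
Theorem~\ref{thm:criterion} also covers the particular bundles chosen in \cite[Section~4.4]{CW}. There $L_1,\dots,L_{r-2}$ extend to basepoint-free bundles $E_i$ on a toric variety $\widetilde X\supseteq X$ with Cox ring $\kk[x_1,\dots,x_d]$. The bundle $E=\bigotimes_i E_i^{\beta_i}$, with all $\beta_i>0$, is ample, normally generated and $\sO_{\widetilde X}$-regular with respect to the $E_i$. One takes $H=E^\delta\vert_X$ and $m=2$, where $\delta\geq1$ and $I_X$ has homogeneous generators of total degree at most $2\delta$.

Condition (iii) is clear, and (i) follows from normal generation because $\kk[x_1,\dots,x_d]$ surjects onto $\Cox(X)$. By \cite[Theorems~1.1 and~2.1(1)]{HSS}, every positive power of such a regular bundle $E$ embeds $\widetilde X$ with ideal generated by quadrics. For (ii), it thus suffices to cut out $X$ in $\widetilde X$ by sections of $E^{2\delta}$. For $k\gg0$, it is cut out by the sections $hg$ of $E^k$, where $h$ is a monomial and $g$ is one of the generators of $I_X$. If $g_1$ is a monomial of $g$, then $hg_1$ is a product of $k$ monomials of degree $E$. As observed in Step~3 of the proof in~\cite{CW}, some $2\delta$ of these factors have a product $h'g_1$ divisible by $g_1$. Then $hg$ is a multiple of $h'g$, which is a section of $E^{2\delta}$ vanishing on $X$.
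\end{remark}

\end{document}
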